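\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[shortlabels]{enumitem}
\setlist*{label=\alph*), ref=\alph*, wide, labelwidth=!}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\S{\mathbb{S}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\DL{\mathcal{D}_{\mathcal L}}

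\begin{document}

\title{Cram\'er's theorem for convex hulls of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convex hull of a random walk satisfies a large deviations principle whenever the Laplace transform of the increments is finite near zero. The resulting rate functions for the perimeter and the area were known only under additional assumptions. We find them for every such walk, together with the rate function for the width. The three formulas follow from a version of Cram\'er's theorem in which the dual variable is a planar convex set. We also find the rate function for the mean width in every dimension, and show that it is always attained on a triangle. Lastly, we prove a sharp isoperimetric inequality in $\R^3$, which gives the constant in the law of the iterated logarithm for the surface area of the convex hull of a walk with drift.
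\end{abstract}

\maketitle

\section{Introduction}

Convex hulls of random walks have been studied at least since 1961, when Spitzer and Widom~\cite{SW} computed their expected perimeter. The large deviations were first explored numerically by Claussen et al.~\cite{Claussen}. Akopyan and Vysotsky~\cite{AV} then proved large deviations principles (LDPs) for the perimeter and the area. The contraction principle of Vysotsky~\cite{V1}, built on the work of Borovkov and Mogulskii~\cite{BM} and motivated by this very application, makes these LDPs valid under the {\it Cram\'er moment assumption} alone.

In all these results the rate function is an infimum over trajectories, and the main problem is to compute it. For the perimeter, \cite{AV} gives an upper and a lower bound. They agree for Gaussian and rotationally invariant increments, where the optimal trajectories are straight. The same paper shows that straight trajectories need not be optimal, and leaves the general case open. For the area, \cite{AV} treats Gaussian laws and linear images of rotationally invariant ones. Vysotsky~\cite{V2} went much further by solving the Euler--Lagrange equations. His method needs the Laplace transform to be finite everywhere, together with a condition on the support or a symmetry of the law. As he points out, it does not apply under the Cram\'er assumption.

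We solve both problems for all walks satisfying the Cram\'er assumption.

Our main result is a {\it Cram\'er theorem for planar convex hulls} (Theorem~\ref{thm: Cramer}). It computes the exponential rate of any event that is increasing in the area and the directional widths of the hull. The rate is a Legendre-type transform of the cumulant generating function $K$ of the increments, with convex sets in place of vectors and the mixed area in place of the scalar product. For the basic functionals, the answer can be read off the sets
\begin{equation} \label{eq: D}
D_{\alpha,e}:=\{u \in \R^2: K(u) \le \alpha, \ u \cdot e \ge 0\}, \qquad \alpha \ge 0, \ e \in \S^1.
\end{equation}
The rate function of the perimeter is determined by their {\it inradii}, that of the area by their {\it areas}, and that of the width by the perimeters of their centrally symmetric subsets (Theorem~\ref{thm: formulas}). Up to a rotation, the same sets are the limit shapes of hulls of large area (Proposition~\ref{prop: shape}).

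We have two results beyond the plane.

First, we find the rate function of the {\it mean width} in every dimension (Theorem~\ref{thm: mean width}). It is always attained on a triangle, possibly degenerate. Non-degenerate triangles do occur, even for symmetric walks with independent coordinates.

Second, we consider the {\it surface area} for walks with drift in $\R^3$. Cygan et al.~\cite{Cygan} proved a law of the iterated logarithm for it, with an unidentified constant. We find this constant (Corollary~\ref{cor: LIL}) by proving a sharp isoperimetric inequality for the convex hull of the graph of a planar curve (Theorem~\ref{thm: space}). The curve is not assumed to lie on the boundary of its hull.

We do not find the large deviations rates of the volume and the surface area in dimensions $d \ge 3$. Already for the standard Gaussian walk in $\R^3$ these amount to classical open problems on space curves; see Zalgaller~\cite{Zalgaller} and Tilli~\cite{Tilli}.

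\medskip

Several ingredients come from earlier work. The convexification of polygons is due to Pach~\cite{Pach}, F\'ary and Makai~\cite{FM}, and B\"or\"oczky et al.~\cite{BBMP}, and it was applied to rate functionals in~\cite{V2}. The latter paper also discovered the role of the level sets of $K$ for the area, and noted the analogy with the Wulff shapes and with Busemann's theorem~\cite{Busemann}. What we add is that after convexification, and once the direction of the endpoint is fixed, the problem is {\it convex} with respect to Minkowski addition. Duality then replaces the Euler--Lagrange equations, and no regularity is needed.

\medskip

The plan is the following. Section~\ref{sec: prelim} recalls the LDP for convex hulls and collects the tools from convexity. In Section~\ref{sec: Cramer} we prove the Cram\'er theorem. Section~\ref{sec: applications} contains the explicit rate functions and the limit shapes. The last section, on the surface area, can be read independently.

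\section{The LDP for convex hulls and tools from convexity} \label{sec: prelim}

\subsection{Notation}
Let $S_n=X_1+\ldots+X_n$ be a random walk with i.i.d.\ increments in $\R^d$, and put $C_n:=\conv(0,S_1,\ldots,S_n)$. Let $K(u):=\log \E e^{u \cdot X_1}$, let $\DL$ be the set where $K$ is finite, and let $I(v):=\sup_u (u \cdot v - K(u))$. Until the end of Section~\ref{sec: applications} we make the Cram\'er assumption $0 \in \intr \DL$. Then $\mu:=\E X_1$ exists, $I \ge 0$, and $I(\mu)=0$.

Denote by $\cK^d$ the space of non-empty compact convex subsets of $\R^d$ with the Hausdorff metric, and by $B$ the closed unit ball. The {\it support function} and the {\it width function} of a set $M$ are
\[
\sigma_M(v):=\sup_{u \in M} u \cdot v, \qquad w_M(v):=\sigma_M(v)+\sigma_M(-v).
\]
Convex combinations in $\cK^d$ are taken in the sense of Minkowski, which corresponds to taking convex combinations of support functions.

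We extend $K$ to sets by $K(M):=\sup_{u \in M} K(u)$. Since $K$ is convex and lower semi-continuous, it is the Legendre--Fenchel transform of $I$. Interchanging two suprema gives
\begin{equation} \label{eq: K(M)}
K(M)=\sup_{v \in \R^d} \big(\sigma_M(v)-I(v)\big), \qquad M \in \cK^d.
\end{equation}
In particular, $K$ is convex on $\cK^d$. We fix a $\delta>0$ with $K(\delta B)<\infty$. Then $I(v) \ge \delta |v| - K(\delta B)$.

A {\it path} is a continuous function $h:[0,1] \to \R^d$ with $h(0)=0$ and finitely many linear pieces. Its {\it cost} is $\cI(h):=\int_0^1 I(h'(t))dt$, and $\conv h$ is the convex hull of its image. Paths of bounded cost have bounded length. Hence, by Blaschke's selection theorem, any sequence of such paths has a subsequence along which the endpoints and the hulls converge. We will use this repeatedly.

\subsection{The LDP for convex hulls}

\begin{theorema}[Vysotsky~\cite{V1}] \label{thma}
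Assume that $0 \in \intr \DL$. Then $(S_n/n, C_n/n)_{n \ge 1}$ satisfies the LDP in $\R^d \times \cK^d$ with speed $n$ and a rate function $\cJ$ that has compact sub-level sets. For real $\gamma$, we have $\cJ(s,C) \le \gamma$ if and only if there are paths $h_k$ such that
\begin{equation} \label{eq: approx}
h_k(1) \to s, \qquad \conv h_k \to C, \qquad \limsup_{k \to \infty} \cI(h_k) \le \gamma.
\end{equation}
\end{theorema}

This is Theorem~3.3 of~\cite{V1}, applied to the mapping that sends a function $h$ of bounded variation to the pair formed by $h(1)$ and the closed convex hull of $\{0\} \cup h([0,1])$. The mapping is Lipschitz in the Skorokhod-type metric $\rho_1'$ used there, and its target space is complete. The cited theorem gives $\cJ$ as the lower semi-continuous regularization of the infimum of a functional $I_D$ over the fibres of the mapping. By definition, $I_D(h)$ is the supremum of the costs of the paths inscribed in $h$. The hulls of these paths approximate the hull of $h$, and $I_D=\cI$ on paths by Jensen's inequality. This gives~\eqref{eq: approx}.

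For a continuous $F:\cK^d \to \R$, put
\[
\cJ_F(x):=\inf\{\cJ(s,C): F(C) \ge x\}.
\]
By the usual contraction principle, $F(C_n/n)$ satisfies the LDP, with the rate function given by the same infimum over $\{F(C)=x\}$. {\it The two infima agree for $x \ge F([0,\mu])$.} Indeed, let $h$ be a path with $F(\conv h)>x$. The paths $\theta h(t)+(1-\theta)\mu t$, where $\theta \in [0,1]$, cost at most $\cI(h)$, and by continuity $F$ equals $x$ on the hull of one of them. At every continuity point $x$ of $\cJ_F$, we have
\[
\lim_{n \to \infty} \frac1n \log \P\big(F(C_n/n) \ge x\big) = -\cJ_F(x).
\]

\subsection{A minimax lemma}
We will use the following standard variant of the theorem of Fan~\cite{Fan}.

\begin{lemma} \label{lem: minimax}
Let $\mathcal X$ and $\mathcal Y$ be convex subsets of topological vector spaces. Let $f:\mathcal X \times \mathcal Y \to \R$ be affine and continuous in the first variable, and concave in the second one. Assume that $f(\cdot,y_0)$ has compact sub-level sets for some $y_0$. Then $\inf_x \sup_y f(x,y)=\sup_y \inf_x f(x,y)$.
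\end{lemma}

\begin{proof}
Let $\gamma<\inf_x \sup_y f$. The closed sets $\{x: f(x,y) \le \gamma\}$, $y \in \mathcal Y$, have empty intersection. By compactness, so do the sets corresponding to some $y_0,\ldots,y_k$. Thus the convex set $\{(f(x,y_j))_{j=0}^k: x \in \mathcal X\}$ does not meet $(-\infty,\gamma]^{k+1}$. A separating hyperplane gives weights $\lambda_j \ge 0$ with sum one such that $\sum_j \lambda_j f(x,y_j) \ge \gamma$ for all $x$. By concavity, $\inf_x f(x,\sum_j \lambda_j y_j) \ge \gamma$. The opposite inequality is trivial.
\end{proof}

\subsection{Mixed areas and convexification}
Let $d=2$. Denote by $P(C)$, $A(C)$, and $W(C):=\min_{|u|=1} w_C(u)$ the perimeter, the area, and the width of $C \in \cK^2$. A segment is regarded as a polygon with two edges. We write $\bot$ for the clockwise rotation through $\pi/2$, and put
\[
\langle C,M \rangle := 2V(C,M^\bot), \qquad C,M \in \cK^2,
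\]
where $V$ is the mixed area. If $C$ is a polygon with edge vectors $x_1,\ldots,x_m$, oriented counterclockwise, then $\langle C,M \rangle=\sum_i \sigma_M(x_i)$.

The following facts can be found in Schneider~\cite[Chapters~5 and~7]{Schneider}. The pairing is continuous. In each variable it is Minkowski linear, translation invariant, and monotone under inclusion. We have
\[
\langle C,\{u\} \rangle=0, \qquad \langle C,[0,u] \rangle=w_C(u), \qquad \langle C,B \rangle=P(C).
\]
{\it Minkowski's inequality} states that
\begin{equation} \label{eq: Minkowski}
\langle C,M \rangle \ge 2\sqrt{A(C)A(M)}.
\end{equation}
When both areas are positive, equality holds exactly if $C$ is a translate of a positive multiple of $M^\bot$. We also need a known criterion for containment; cf.\ Lutwak~\cite{Lutwak}.

\begin{lemma} \label{lem: containment}
Let $M,N \in \cK^2$. A translate of $N$ lies in $M$ if and only if $\langle C,N \rangle \le \langle C,M \rangle$ for all $C \in \cK^2$.
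\end{lemma}

\begin{proof}
The condition is necessary by monotonicity. Conversely, let $u$ minimize the convex function $\max_{|v|=1}(u \cdot v+\sigma_N(v)-\sigma_M(v))$, and let $\varepsilon$ be the minimum. By minimality, some convex combination $\sum_i \lambda_i v_i$ of maximizing unit vectors is zero. For the convex polygon $C$ with the edges $\lambda_i v_i$, we get $\varepsilon=\langle C,N \rangle - \langle C,M \rangle \le 0$. Hence $u+N \subset M$.
\end{proof}

Define a preorder on $\cK^2$ by
\[
C \preceq C' \quad \text{if} \quad A(C) \le A(C') \ \text{ and } \ w_C \le w_{C'}.
\]
The next result is the convexification inequality of~\cite{Pach,FM,BBMP}. We include a short proof.

\begin{lemma} \label{lem: convexification}
Let $x_1,\ldots,x_m$ be non-zero vectors in $\R^2$ with zero sum, and let $C$ be the convex hull of their partial sums. Let $C'$ be the convex polygon with the same edge vectors, arranged counterclockwise. Then $C \preceq C'$.
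\end{lemma}

\begin{proof}
We have $2w_C(u) \le \sum_i |u \cdot x_i| = 2w_{C'}(u)$. For the areas, we first show that for any $y_1,\ldots,y_m \in \R^k$,
\begin{equation} \label{eq: zonotope}
\vol_k \conv(0,y_1,y_1+y_2,\ldots,y_1+\ldots+y_m) \le \frac{1}{k!} \sum_{i_1<\ldots<i_k} |\det(y_{i_1},\ldots,y_{i_k})|;
\end{equation}
cf.~\cite{Tilli} for related inequalities. Let $Q \subset \R^k$ be a polytope with facets $G$ and outer unit normals $n_G$, and let $q \in Q$. The height of $q+y$ over $G$ is at most $n_G \cdot y$. Hence adjoining the point $q+y$ to $Q$ increases the volume by at most
\[
\frac1k \sum_G \vol_{k-1}(G) \, (n_G \cdot y)_+ = \frac1k |y| \vol_{k-1}(\pi Q),
\]
where $\pi$ is the orthogonal projection along $y$. By approximation, this bound also holds for degenerate $Q$. Now \eqref{eq: zonotope} follows by induction on $k$ and $m$, the case $k=1$ being trivial.

Apply \eqref{eq: zonotope} to $y_i:=(x_i,|x_i|) \in \R^3$, and put $L:=\sum_i |x_i|$. The hull on the l.h.s.\ projects onto $C$ and contains a vertical chord of length $L$. The length of its vertical chords is a concave function on $C$, so its volume is at least $L A(C)/3$.

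The r.h.s.\ does not depend on the order of the vectors. In the counterclockwise order all the determinants are non-negative, because the points $x_i/|x_i|$ lie on a circle. In this order,
\[
\sum_{i<j<l} \det(y_i,y_j,y_l) = \sum_{i<j} \det\Big(y_i,y_j,\sum_l y_l\Big) = L \sum_{i<j} \det(x_i,x_j) = 2L A(C').
\]
Thus $L A(C)/3 \le 2L A(C')/6$.
\end{proof}

Given a planar path $h$, take its increments over the linear pieces together with the vector $-h(1)$. Arrange them counterclockwise so that $-h(1)$ comes last; zero vectors can be put anywhere. Run the pieces of $h$ in this order, each for its original duration. The resulting path $h^c$ is the {\it convexification} of $h$. It has the same endpoint and the same cost as $h$, and
\begin{equation} \label{eq: h^c}
\conv h \preceq \conv h^c, \qquad \langle \conv h^c,M \rangle - \sigma_M(-h(1)) = \int_0^1 \sigma_M(h'(t))dt, \quad M \in \cK^2.
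\end{equation}

\section{Cram\'er's theorem for planar convex hulls} \label{sec: Cramer}

For $s \in \R^2$ and $C \in \cK^2$, define
\begin{equation} \label{eq: R}
\cR(s,C):=\sup_{M \in \cK^2} \Big( \langle C,M \rangle + \min_{u \in M} u \cdot s - K(M) \Big).
\end{equation}
The middle term equals $-\sigma_M(-s)$. Let $\cR_+$ be defined in the same way, with $K(M)_+:=\max(K(M),0)$ in place of $K(M)$. A set $\cU \subset \R^2 \times \cK^2$ is {\it increasing} if $(s,C) \in \cU$ and $C \preceq C'$ imply $(s,C') \in \cU$.

\begin{theorem} \label{thm: Cramer}
Assume that $d=2$ and $0 \in \intr \DL$. Then $\inf_\cU \cJ=\inf_\cU \cR$ for every increasing set $\cU$. Consequently,
\begin{align*}
\limsup_{n \to \infty} \frac1n \log \P\big((S_n/n,C_n/n) \in \cU\big) &\le -\inf_\cU \cR \qquad \text{if $\cU$ is increasing and closed,}\\
\liminf_{n \to \infty} \frac1n \log \P\big((S_n/n,C_n/n) \in \cU\big) &\ge -\inf_\cU \cR \qquad \text{if $\cU$ is increasing and open.}
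\end{align*}
If $\cU$ puts no restriction on $s$, then $\cR$ can be replaced by $\cR_+$.
\end{theorem}

\begin{remark} Three comments are in order.
\begin{enumerate}
\item When $C$ is a point, it suffices to take singletons in~\eqref{eq: R}, and $\cR(s,C)=I(s)$. For the sets $\cU$ that restrict only $s$, we recover the classical Cram\'er theorem in the plane.

\item The theorem covers arbitrary simultaneous lower bounds on the area, the perimeter, the diameter, and the widths in any directions, combined with any condition on $S_n/n$.

\item The functions $\cJ$ and $\cR$ are different. For example, only $\cR$ is invariant under translations of $C$. The use of $\cR_+$ corresponds to letting the walk build its hull early and then follow the drift.
\end{enumerate}
\end{remark}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: Cramer}.}]
By Theorem~\ref{thma}, we only need to compare the infima.

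{\it Step 1. If $\gamma:=\cJ(s,C)<\infty$, then $\cR(s,C') \le \gamma$ for some $C' \succeq C$.}

Take paths $h_k$ as in~\eqref{eq: approx}. Along a subsequence, $\conv h_k^c$ converges to some $C'$, and $C \preceq C'$ by~\eqref{eq: h^c}. By \eqref{eq: h^c} and \eqref{eq: K(M)}, for every $M \in \cK^2$,
\[
\langle \conv h_k^c,M \rangle - \sigma_M(-h_k(1)) \le \cI(h_k)+K(M).
\]
Letting $k \to \infty$ gives $\cR(s,C') \le \gamma$.

{\it Step 2. If $\gamma:=\cR(s,C)<\infty$, then $\cJ(s,C') \le \gamma$ for some $C' \succeq C$.}

Let $\mathcal P$ be the convex set of finitely supported probability measures on $\{I<\infty\}$. Put
\[
f(M,\nu):=\int (\sigma_M-I)\, d\nu + \sigma_M(-s) - \langle C,M \rangle, \qquad M \in \cK^2, \ \nu \in \mathcal P.
\]
This function is affine in each variable and continuous in $M$. By \eqref{eq: K(M)} and \eqref{eq: R}, $\sup_\nu f(M,\nu) \ge -\gamma$ for every $M$. Apply Lemma~\ref{lem: minimax} with the compact set $\mathcal X=\{M \in \cK^2: M \subset kB\}$. It gives a $\nu_k \in \mathcal P$ such that $f(kM,\nu_k) \ge -\gamma-1/k$ for all $M \subset B$.

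Take a path that moves with velocity $v$ for the time $\nu_k(\{v\})$, for each atom $v$, and let $h_k$ be its convexification. By~\eqref{eq: h^c}, the last inequality reads
\begin{equation} \label{eq: penalized}
\cI(h_k) + k \Big[ \langle C,M \rangle - \sigma_M(-s) - \langle \conv h_k,M \rangle + \sigma_M(-h_k(1)) \Big] \le \gamma+\frac1k, \qquad M \subset B.
\end{equation}
The choice $M=\{0\}$ shows that $\cI(h_k) \le \gamma+1/k$. Hence along a subsequence, $(h_k(1),\conv h_k)$ converges to some $(s',C')$, and $\cJ(s',C') \le \gamma$. Divide \eqref{eq: penalized} by $k$ and pass to the limit:
\[
\langle C,M \rangle - \sigma_M(-s) \le \langle C',M \rangle - \sigma_M(-s').
\]
By homogeneity, this holds for all $M \in \cK^2$. For singletons it says that $u \cdot s \le u \cdot s'$ for all $u$, so $s'=s$. Thus $V(C,N) \le V(C',N)$ for all $N \in \cK^2$. Taking segments gives $w_C \le w_{C'}$. Taking $N=C$ and then $N=C'$ gives $A(C) \le V(C,C') \le A(C')$. Therefore $C \preceq C'$.

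Steps 1 and 2 show that $\inf_\cU \cJ=\inf_\cU \cR$.

{\it Step 3. The claim for $\cR_+$.} Since $\cR_+ \le \cR$, we have $\inf_\cU \cR_+ \le \inf_\cU \cJ$. Conversely, let $\gamma:=\cR_+(s,C)<\infty$. Repeat Step 2 with measures of total mass at most one, for which $\sup_\nu \int(\sigma_M-I)d\nu=K(M)_+$. We obtain paths $h_k$, now defined on sub-intervals $[0,t_k]$ of $[0,1]$, whose costs are at most $\gamma+1/k$ and whose hulls converge to some $C' \succeq C$. Continue them on $[t_k,1]$ with velocity $\mu$. This costs nothing and can only enlarge the hulls. A further subsequential limit $(s'',C'')$ satisfies $C \preceq C''$ and $\cJ(s'',C'') \le \gamma$.
\end{proof}

\section{Application to the perimeter, the area, and the width} \label{sec: applications}

\subsection{The rate functions}
Recall the sets $D_{\alpha,e}$ from~\eqref{eq: D}. They are closed and convex, contain the origin, and may be unbounded. For a convex set $D \subset \R^2$, let $r(D)$ be the supremum of the radii of the discs contained in $D$. Let $P_{sym}(D)$ be the supremum of the perimeters of the compact convex subsets of $D$ that have a centre of symmetry.

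\begin{theorem} \label{thm: formulas}
Assume that $d=2$ and $0 \in \intr \DL$. Then for every $x>0$,
\begin{align}
\cJ_P(x) &= \min_{e \in \S^1} \, \sup_{\alpha \ge 0} \Big( x \, r(D_{\alpha,e}) - \alpha \Big), \label{eq: J_P}\\
\cJ_A(x) &= \min_{e \in \S^1} \, \sup_{\alpha \ge 0} \Big( 2\sqrt{x A(D_{\alpha,e})} - \alpha \Big), \label{eq: J_A}\\
\cJ_W(x) &= \min_{e \in \S^1} \, \sup_{\alpha \ge 0} \Big( \frac{x}{2} P_{sym}(D_{\alpha,e}) - \alpha \Big). \label{eq: J_W}
\end{align}
\end{theorem}

\begin{remark} We give some examples.
\begin{enumerate}
\item For the standard Gaussian walk, $D_{\alpha,e}$ is a half-disc of radius $\sqrt{2\alpha}$. We get $\cJ_P(x)=x^2/8$ and $\cJ_A(x)=\pi x$, in agreement with~\cite{AV}.

\item If the law of $X_1$ is centrally symmetric, then $A(D_{\alpha,e})$ is half of the area of $\{K \le \alpha\}$. The minimum in \eqref{eq: J_A} can then be dropped.

\item Let $X_1$ have independent standard exponential coordinates. This law is covered by neither~\cite{AV} nor~\cite{V2}. In the coordinates $y_i=1-u_i>0$,
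\[
D_{\alpha,e}=\{y_1y_2 \ge \exp(-\alpha), \ e_1y_1+e_2y_2 \le e_1+e_2\}.
\]
For $\alpha>0$, its area is infinite unless $e_1,e_2>0$. In that case a diagonal map of determinant one turns the second constraint into $y_1+y_2 \le (e_1+e_2)/\sqrt{e_1e_2}$, so the area is minimal for $e_1=e_2$. Putting $\exp(-\alpha)=1-q^2$, we obtain
\[
\cJ_A(x)=\sup_{0 \le q<1} \bigg( 2\sqrt{x\Big(2q-(1-q^2)\log\frac{1+q}{1-q}\Big)} + \log(1-q^2) \bigg).
\]
\end{enumerate}
\end{remark}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: formulas}.}]
Let $F$ be one of $P$, $\sqrt{A}$, $W$. Each of them is continuous, homogeneous of degree one, and monotone for $\preceq$; for $P$, use Cauchy's formula. Each of them is also concave on $\cK^2$; for $\sqrt A$, this is the Brunn--Minkowski inequality. Define
\[
F^\circ(M):=\inf\{\langle C,M \rangle: F(C) \ge 1\}, \qquad M \in \cK^2.
\]

By Theorem~\ref{thm: Cramer} and translation invariance, $\cJ_F(x)=\inf_{e \in \S^1} \gamma(e)$, where
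\[
\gamma(e):=\inf_{(t,C) \in \mathcal X} \cR_+(te,C), \qquad \mathcal X:=\{(t,C): t \ge 0, \ 0 \in C, \ F(C) \ge x\}.
\]
The infimum over $e$ is attained. Indeed, if $\cJ_F(x)$ is finite, then it equals $\cJ(s,C)$ for some $(s,C)$ with $F(C) \ge x$. By Step~1 above, any $e$ such that $s=|s|e$ is a minimizer.

The set $\mathcal X$ is closed and convex. We apply Lemma~\ref{lem: minimax} with $\mathcal Y=\{M \in \cK^2: K(M)<\infty\}$ and
\[
f\big((t,C),M\big)=\langle C,M \rangle + t \min_{u \in M} u \cdot e - K(M)_+.
\]
For $M_0=\frac{\delta}{3}(2e+B)$ this equals $\frac{\delta}{3}(P(C)+t)-K(M_0)_+$, which has compact sub-level sets in $\mathcal X$. The infimum of $f(\cdot,M)$ over $\mathcal X$ equals $xF^\circ(M)-K(M)_+$ if $M$ lies in the half-plane $\{u \cdot e \ge 0\}$, and it is $-\infty$ otherwise. Hence
\[
\gamma(e)=\sup_{\alpha \ge 0} \Big( x \sup_{M \subset D_{\alpha,e}} F^\circ(M) - \alpha \Big).
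\]
It remains to find $F^\circ$ in the three cases.

The number $P^\circ(M)$ is the largest $r$ such that $\langle C,rB \rangle \le \langle C,M \rangle$ for all $C$. By Lemma~\ref{lem: containment}, it equals $r(M)$. This gives~\eqref{eq: J_P}.

If $A(M)>0$, then $(\sqrt A)^\circ(M)=2\sqrt{A(M)}$ by~\eqref{eq: Minkowski} and its equality case. If $M$ is a segment or a point, the same holds, as we see by taking long thin rectangles $C$ of unit area. This gives \eqref{eq: J_A}, since $\cJ_A(x)=\cJ_{\sqrt A}(\sqrt x)$.

Finally, we show that $W^\circ(M)=\frac12 P_{sym}(M)$. This is clear for segments and points, so let $M$ have non-empty interior. For $C \ni 0$ and centrally symmetric $N \in \cK^2$, put
\[
f(C,N):=\langle C,M \rangle - \langle C,N \rangle + \tfrac12 P(N).
\]
Up to translation, every such $N$ is a limit of sums of segments $\sum_i[0,u_i]$. For these sums, the last two terms add up to $\sum_i (|u_i|-w_C(u_i))$. Hence $\sup_N f(C,N)$ equals $\langle C,M \rangle$ if $W(C) \ge 1$, and it is $+\infty$ otherwise. By Lemma~\ref{lem: containment}, $\inf_C f(C,N)$ equals $\frac12 P(N)$ if a translate of $N$ lies in $M$, and it is $-\infty$ otherwise. Lemma~\ref{lem: minimax} applies because $f(C,\{0\}) \ge r(M)P(C)$, and \eqref{eq: J_W} follows.
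\end{proof}

\subsection{The limit shape for the area}
Let $x>0$ be a continuity point of $\cJ_A$ with $\cJ_A(x)<\infty$. By Theorem~\ref{thma}, conditionally on $A(C_n) \ge xn^2$, the pair $(S_n/n,C_n/n)$ concentrates near the minimizers of $\cJ$ over $\{A(C) \ge x\}$. We now describe them.

\begin{prop} \label{prop: shape}
Assume that $d=2$, $0 \in \intr \DL$, $x>0$, and $\cJ_A(x)<\infty$. Let $(s,C)$ minimize $\cJ$ over $\{A(C) \ge x\}$, and let $e \in \S^1$ satisfy $s=|s|e$. Then $e$ is a minimizer in~\eqref{eq: J_A}.

Suppose that the corresponding supremum is attained at $\alpha$, and that the boundary of $\{K \le \alpha\}$ contains no segment. Then $C$ is a translate of $\pm \sqrt{x/A(D_{\alpha,e})} \, D_{\alpha,e}^\bot$.
\end{prop}

\begin{remark}
The condition on the boundary holds if $\DL$ is open and $X_1$ is not supported on a line, because $K$ is then continuous and strictly convex on $\DL$. The function $\alpha \mapsto \sqrt{A(D_{\alpha,e})}$ is concave by the Brunn--Minkowski inequality. So the supremum is attained unless it becomes infinite for every larger value of $x$. The latter cannot happen when $\conv(\supp X_1)=\R^2$, since $K$ is then superlinear.
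\end{remark}

\begin{proof}[{\bf Proof of Proposition~\ref{prop: shape}.}]
The first claim was shown in the proof of Theorem~\ref{thm: formulas}. Put $D:=\{K \le \alpha\}$ and $M:=D_{\alpha,e}$, so that $\cJ_A(x)+\alpha=2\sqrt{xA(M)}$.

Since $K(u)=\mu \cdot u+O(|u|^2)$ near zero, there is a $c>0$ such that $A(D_{\beta,e}) \ge c\beta^{3/2}$ for small $\beta>0$. Hence $\cJ_A(x)>0$. Therefore $0<A(M)<\infty$, and $M$ is compact. Note also that $\sigma_M(-s)=0$.

Take paths $h_k$ as in \eqref{eq: approx} with $\gamma=\cJ_A(x)$. Their constant speed reparametrizations converge uniformly along a subsequence. The limit is a rectifiable curve $g$ from $0$ to $s$ with convex hull $C$, and we parametrize it by arc length.

Consider a polygonal line from $0$ to $s$ inscribed in $g$, with edges $x_i$. For any $u_i \in D$, integrate the inequality $u_i \cdot h_k' \le I(h_k')+\alpha$ over the part of $h_k$ corresponding to $x_i$. Summing over $i$ and letting $k \to \infty$, we get
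\begin{equation} \label{eq: Finsler}
\sum_i \sigma_M(x_i) \le \sum_i \sigma_D(x_i) \le \cJ_A(x)+\alpha = 2\sqrt{xA(M)}.
\end{equation}
Take any sequence of such lines whose hulls tend to $C$, and let $C'$ be a subsequential limit of the hulls of their convexifications. By \eqref{eq: h^c}, we have $A(C') \ge x$, and the l.h.s.\ of \eqref{eq: Finsler} tends to $\langle C',M \rangle$. By \eqref{eq: Minkowski}, both inequalities in \eqref{eq: Finsler} become equalities in the limit, and
\begin{equation} \label{eq: C'}
C' \text{ is a translate of } \sqrt{x/A(M)} \, M^\bot.
\end{equation}

Call a non-empty open interval of parameters {\it redundant} if deleting it does not change the convex hull of $g$. We claim that there is no such interval. Otherwise, after shrinking it, we may assume that the increment $y$ of $g$ over it is non-zero. We can then choose all the lines above to have $y$ as an edge. The limiting equality in \eqref{eq: Finsler} gives $\sigma_M(y)=\sigma_D(y)$. Moreover, the boundary of $C'$ contains a segment with outer normal $y^\bot$. By \eqref{eq: C'}, the boundary of $M$ contains a segment with outer normal $y$. Since $\sigma_M(y)=\sigma_D(y)$, this segment lies in the boundary of $D$, which is a contradiction.

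It follows that $g$ never enters the interior of $C$. It also follows that $g$ moves along $\partial C$ monotonically and makes at most one turn, since otherwise a small arc would be covered twice and would give a redundant interval. Hence every inscribed line, closed by the edge $-s$, bounds a convex polygon. Up to translation, this polygon is the hull of the convexification if $g$ turns counterclockwise, and the reflection of this hull in the origin if $g$ turns clockwise. Thus $C$ is a translate of $\pm C'$.
\end{proof}

\subsection{The mean width in any dimension}
Let $V_1(C)$ be the average of $w_C$ over $\S^{d-1}$, normalized so that $V_1$ of a segment is its length. This is the first intrinsic volume, and $V_1=P/2$ in the plane.

\begin{theorem} \label{thm: mean width}
Assume that $d \ge 1$ and $0 \in \intr \DL$. Then $(V_1(C_n)/n)_{n \ge 1}$ satisfies the LDP with the rate function equal to $\min_{|v|=x} I(v)$ for $0 \le x \le |\mu|$, and to
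\begin{equation} \label{eq: J_V1}
\cJ_{V_1}(x)=\min_{e \in \S^{d-1}} \, \sup_{r \ge 0} \Big( 2rx - \sup_{|u| \le 1} K\big(r(e+u)\big) \Big)
\end{equation}
for $x \ge |\mu|$. If $\cJ_{V_1}(x)$ is finite, then the infimum defining it is attained on a triangle, possibly degenerate, with a vertex at the origin.
\end{theorem}

For $x \le |\mu|$ the formula goes back to~\cite{AV}.

\begin{remark}
The example of a non-linear optimal trajectory in~\cite{AV} concerns a walk on a line. Here is a symmetric planar walk for which no segment is optimal. Let the coordinates of $X_1$ be independent. The first one is standard Gaussian. The second one is zero with probability $0.999$, and has density $\frac12 \exp(-|y|)$ otherwise. Its cumulant generating function is non-negative, infinite outside $(-1,1)$, and at most $0.05$ at $\pm 0.99$. Hence
\[
\tfrac12 v_1^2+0.99|v_2|-0.05 \le I(v) \le \tfrac12 v_1^2+|v_2|.
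\]
Move by $2/3$ horizontally, and then by $8/5$ vertically in a very short time. The hull has perimeter $4$, so $\cJ_P(4) \le 2/9+8/5<1.83$. On the other hand, by Jensen's inequality and $I(0)=0$, a hull of diameter at least $2$ costs at least $\min_{|v|=2} I(v) \ge 1.93$.
\end{remark}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: mean width}.}]
If $\cJ(s,C)<\infty$, then $|s| \le V_1(C)$, and $\cJ(s,C) \ge I(s)$ by Jensen's inequality. Both are equalities for $C=[0,s]$. This gives the claim for $x \le |\mu|$, because the minimum of the convex function $I$ over $xB$ is then attained on the sphere.

For any path $h$, we have $2w_{\conv h}(u) \le \int_0^1 |u \cdot h'|dt+|u \cdot h(1)|$. Averaging over $u$ gives
\begin{equation} \label{eq: V1 bound}
2V_1(\conv h) \le \int_0^1 |h'(t)|dt+|h(1)|,
\end{equation}
with equality when $h$ has at most two linear pieces. For $e \in \S^{d-1}$, denote by $\gamma(e)$ the supremum over $r$ in~\eqref{eq: J_V1}, and put $\psi(v):=\sigma_{e+B}(v)=|v|+e \cdot v$.

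Let $V_1(C) \ge x$ and $\cJ(s,C)<\infty$. Choose $e$ with $s=|s|e$, and take paths $h_k$ as in~\eqref{eq: approx} with $\gamma=\cJ(s,C)$. By \eqref{eq: V1 bound}, $\liminf_k \int_0^1 \psi(h_k')dt \ge 2x$. By \eqref{eq: K(M)}, we have $r\psi \le I+K(r(e+B))$ for every $r \ge 0$. Hence $\gamma(e) \le \cJ(s,C)$.

Conversely, fix any $e$ with $\gamma(e)<\infty$. Apply Lemma~\ref{lem: minimax} to $f(r,\nu)=\int (r\psi-I)d\nu-2rx$, where $r \in [0,k]$ and $\nu$ is a finitely supported probability measure on $\{I<\infty\}$. By \eqref{eq: K(M)}, $\sup_\nu f(r,\nu) \ge -\gamma(e)$ for every $r$. So there is a $\nu_k$ with $f(r,\nu_k) \ge -\gamma(e)-1/k$ for all $r \in [0,k]$. Taking $r=0$ and $r=k$, we get
\[
\int I \, d\nu_k \le \gamma(e)+\frac1k, \qquad \int \psi \, d\nu_k \ge 2x-\frac{\gamma(e)+1}{k}.
\]
The probability measures on $\supp \nu_k$ with the same integral of $\psi$ form a polytope. Its vertices have at most two atoms, and the integral of $I$ is minimal at a vertex. We may thus assume that $\nu_k$ has at most two atoms.

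The corresponding path $h_k$ has at most two linear pieces, so $2V_1(\conv h_k) \ge \int \psi \, d\nu_k$ by the equality in~\eqref{eq: V1 bound}. Let $(s,C)$ be a subsequential limit of $(h_k(1),\conv h_k)$. Then $C$ is a triangle with a vertex at the origin, $V_1(C) \ge x$, and $\cJ(s,C) \le \gamma(e)$. Applying the previous paragraphs to a minimizer of $\cJ$ over $\{V_1 \ge x\}$ shows that the minimum over $e$ is attained, and gives the optimal triangle.
\end{proof}

\section{The surface area for walks with drift in $\R^3$} \label{sec: space}

The convex hull of a walk with drift is long and thin. To leading order, its surface area is the integral of the perimeters of its cross-sections. For a convex body $H \subset \R \times \R^2$, put $H_t:=\{y: (t,y) \in H\}$ and $\Phi(H):=\int P(H_t)dt$.

\begin{theorem} \label{thm: space}
Let $g:[0,1] \to \R^2$ be absolutely continuous, and let $H$ be the convex hull of its graph. Then
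\begin{equation} \label{eq: space}
\Phi(H) \le \Big( \frac13 \int_0^1 |g'(t)|^2 dt \Big)^{1/2}.
\end{equation}
Equality holds for the planar parabolas $g(t)=t(1-t)v$, where $v \in \R^2$.
\end{theorem}

For graphs lying in a plane, this inequality is known; see~\cite{AV,Cygan,V2}. Applying the planar case to each projection of the graph proves \eqref{eq: space} only up to the factor $\pi/\sqrt8$.

Denote by $\mathcal S$ the surface area, counted twice for flat sets.

\begin{cor} \label{cor: LIL}
Let $X_1$ be a random vector in $\R^3$ with $\E|X_1|^2<\infty$ and $\mu:=\E X_1 \neq 0$. Let $b$ be the largest standard deviation of $u \cdot X_1$ over the unit vectors $u$ orthogonal to $\mu$. Then
\[
\limsup_{n \to \infty} \frac{\mathcal S(C_n)}{\sqrt{2n^3 \log\log n}} = \frac{|\mu| \, b}{\sqrt3} \qquad \text{a.s.}
\]
\end{cor}

The proof of Theorem~\ref{thm: space} rests on an inequality for subsets of the circle. Put $u_\varphi:=(\cos\varphi,\sin\varphi)$. For a measurable $E \subset [0,2\pi)$ of measure $2\beta$, define
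\[
Z(E):=\frac12 \int_E u_\varphi \, d\varphi \in \R^2, \qquad \Psi(E):=\big(Z(E), \, \sin\beta\cos\beta\big) \in \R^3.
\]
Among the sets of given measure, $|Z|$ is maximal on arcs. That is,
\begin{equation} \label{eq: arcs}
|Z(E)| \le \sin\beta, \quad \text{with equality if $E$ is an arc.}
\end{equation}

\begin{lemma} \label{lem: circle}
For any measurable $E_1,E_2 \subset [0,2\pi)$ and $E_0:=E_1 \cap E_2$,
\[
\Psi(E_0) \cdot \Psi(E_1) + \Psi(E_0) \cdot \Psi(E_2) - \Psi(E_1) \cdot \Psi(E_2) \le 1.
\]
\end{lemma}

The third coordinate of $\Psi$ is essential. With $Z$ in place of $\Psi$, the l.h.s.\ equals $9/8$ when $E_0$, $E_1 \setminus E_0$, $E_2 \setminus E_0$ are arcs of length $2\pi/3$. This is the ``propeller'' configuration of Khot and Naor~\cite{KN}.

\begin{proof}
Let $2\beta$ be the measure of $E_0$, and $2\alpha_j$ be that of $E_j \setminus E_0$ for $j=1,2$. Then $\beta+\alpha_1+\alpha_2 \le \pi$. Put
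\[
z_0:=Z(E_0), \quad z_j:=Z(E_j \setminus E_0), \quad q:=\sin\alpha_1\sin\alpha_2, \quad \theta:=2\beta+\alpha_1+\alpha_2.
\]
The l.h.s.\ in the lemma equals $|\Psi(E_0)|^2-(\Psi(E_1)-\Psi(E_0)) \cdot (\Psi(E_2)-\Psi(E_0))$. We have
\[
\Psi(E_j)-\Psi(E_0)=\big(z_j, \, \sin\alpha_j\cos(2\beta+\alpha_j)\big)
\]
and $\cos(2\beta+\alpha_1)\cos(2\beta+\alpha_2)=q+\cos2\beta\cos\theta$. So we must show that
\begin{equation} \label{eq: Q<T}
Q:=|z_0|^2-z_1 \cdot z_2 \ \le \ T:=\sin^2\beta+\cos^4\beta+q^2+q\cos2\beta\cos\theta.
\end{equation}
By \eqref{eq: arcs}, $Q \le \sin^2\beta+q$. This settles the case $q=0$, so let $q>0$.

{\it Case 1: $\theta \le \pi$.} Put $x:=\pi/2-\beta$ and $y:=(\alpha_1+\alpha_2)/2$. Then $0<y \le x \le \pi/2$ and $q \le \sin^2 y$. A direct computation gives
\[
T-\sin^2\beta-q=(\sin^2x-q)^2-2q\cos2x\,\sin^2(x-y).
\]
This is non-negative for $x \ge \pi/4$. For $x<\pi/4$, we have $\sin^2(x+y) \ge \sin^2 2y \ge 2\sin^2y \ge 2q$. Hence
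\[
(\sin^2x-q)^2 \ge (\sin^2x-\sin^2y)^2=\sin^2(x+y)\sin^2(x-y) \ge 2q\sin^2(x-y),
\]
and \eqref{eq: Q<T} follows.

{\it Case 2: $\theta>\pi$.} Now $\theta<2\pi$, and the numbers $\beta$, $\alpha_j$, and $\beta_j:=\beta+\alpha_j$ all lie in $(0,\pi)$. We compare the sets with three adjacent arcs of the same measures, where the arc corresponding to $E_0$ is in the middle. In complex notation, the values of $Z$ on these arcs are
\[
z_0^*=\sin\beta, \qquad z_1^*=\sin\alpha_1 \exp(i\beta_1), \qquad z_2^*=\sin\alpha_2 \exp(-i\beta_2).
\]
They satisfy $p_0z_0^*+p_1z_1^*+p_2z_2^*=0$ with the positive coefficients
\[
p_0:=-\frac{\sin\theta}{\sin\beta}, \qquad p_1:=\frac{\sin\beta_2}{\sin\alpha_1}, \qquad p_2:=\frac{\sin\beta_1}{\sin\alpha_2}.
\]
We have $p_0 \le p_1$, because $\sin\beta\sin\beta_2+\sin\alpha_1\sin\theta=\sin\beta_1\sin(\beta+\alpha_1+\alpha_2) \ge 0$. Likewise, $p_0 \le p_2$.

For arbitrary vectors $z_0,z_1,z_2$, expanding the squares gives the identity
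\begin{align*}
2p_1p_2Q+|p_0z_0+p_1z_1+p_2z_2|^2 = &\sum_{j=1,2} \Big( p_0p_j|z_0+z_j|^2+p_j(p_j-p_0)|z_j|^2 \Big) \\
&+ \big( p_1p_2+(p_1-p_0)(p_2-p_0) \big)|z_0|^2.
\end{align*}
All the coefficients on the r.h.s.\ are non-negative. By \eqref{eq: arcs}, each of the five norms there is at most its value for the adjacent arcs. For those arcs the square on the l.h.s.\ vanishes. Therefore
\[
Q \le |z_0^*|^2-z_1^* \cdot z_2^*=\sin^2\beta-q\cos\theta.
\]
It remains to note that $T-\sin^2\beta+q\cos\theta=\cos^4\beta+q^2+2q\cos^2\beta\cos\theta \ge 0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: space}.}]
Put $g_\varphi:=u_\varphi \cdot g$, and let $c_\varphi$ be the least concave majorant of $g_\varphi$ on $[0,1]$. Then $c_\varphi(t)=\sigma_{H_t}(u_\varphi)$. By Cauchy's formula and the equality $\int_0^{2\pi} g_\varphi(t) d\varphi=0$,
\[
\Phi(H)=\int_0^{2\pi} \int_0^1 \big(c_\varphi(t)-g_\varphi(t)\big) \, dt \, d\varphi.
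\]
On each component $(t_1,t_2)$ of the open set $\{c_\varphi>g_\varphi\}$, the function $c_\varphi$ is affine, and it agrees with $g_\varphi$ at the endpoints. Integration by parts gives
\[
\int_{t_1}^{t_2} (c_\varphi-g_\varphi)dt=\int_{t_1}^{t_2} \Big(t-\frac{t_1+t_2}{2}\Big) g_\varphi'(t)dt=\frac12 \iint_{t_1<s<t<t_2} u_\varphi \cdot \big(g'(t)-g'(s)\big) \, ds \, dt.
\]

For $s<t$, put $E_{st}=E_{ts}:=\{\varphi: c_\varphi>g_\varphi \text{ on } [s,t]\}$. Thus $\varphi \in E_{st}$ means that $s$ and $t$ lie in the same component. Summing over the components and using Fubini's theorem, we get
\begin{equation} \label{eq: Phi}
\Phi(H)=\iint_{0<s<t<1} Z(E_{st}) \cdot \big(g'(t)-g'(s)\big) \, ds \, dt=\int_0^1 g'(t) \cdot Y(t) \, dt,
\end{equation}
where $Y(t):=\int_0^1 \sgn(t-s) Z(E_{st})ds$.

Write $\Psi_{st}:=\Psi(E_{st})$. Adding a coordinate can only increase the norm. We then expand the square over ordered triples, as in the classical computation of the variance of scores in a tournament~\cite{KB}:
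\begin{align*}
\int_0^1 |Y(t)|^2dt &\le \int_0^1 \Big| \int_0^1 \sgn(t-s)\Psi_{st} \, ds \Big|^2 dt \\
&=2\iiint_{0<r<s<t<1} \big( \Psi_{rt} \cdot \Psi_{rs}+\Psi_{rt} \cdot \Psi_{st}-\Psi_{rs} \cdot \Psi_{st} \big) \, dr \, ds \, dt.
\end{align*}
For $r<s<t$, we have $E_{rt}=E_{rs} \cap E_{st}$. By Lemma~\ref{lem: circle}, the integrand is at most one, so $\int_0^1 |Y|^2dt \le 1/3$. Now \eqref{eq: space} follows from \eqref{eq: Phi} by the Cauchy--Schwarz inequality. For $g(t)=t(1-t)v$, both sides equal $|v|/3$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor: LIL}.}]
Let the first coordinate axis point along $\mu$, let $\pi$ be the projection onto the other two coordinates, and let $\Sigma$ be the covariance matrix of $\pi X_1$. By Cauchy's formula, $\Phi(H)$ is the integral over $\varphi \in [0,\pi]$ of the area of the projection of $H$ onto the plane spanned by the first axis and $u_\varphi$. Hence $\Phi$ is continuous on $\cK^3$.

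A facet of a polytope with area $a$ and unit normal $(n_1,n_2,n_3)$ contributes $a\sqrt{1-n_1^2}$ to $\Phi$. Since $1 \le \sqrt{1-n_1^2}+|n_1|$, we have
\[
0 \le \mathcal S(C_n)-\Phi(C_n) \le 2A(\pi C_n).
\]
The r.h.s.\ is a.s.\ $O(n\log\log n)$ by the classical law of the iterated logarithm. So we may replace $\mathcal S$ by $\Phi$.

Let $\psi_n$ divide the first coordinate by $n$ and the other two by $\sqrt{2n\log\log n}$. Then $\Phi(C_n)=\sqrt{2n^3\log\log n} \, \Phi(\psi_nC_n)$. By the Strassen-type theorem in~\cite[Corollary~3.3]{Cygan}, which holds for every continuous functional, $\limsup_n \Phi(\psi_nC_n)$ a.s.\ equals the supremum of $\Phi$ over the convex hulls of the curves $(|\mu|t,\Sigma^{1/2}f(t))$, $t \in [0,1]$. Here $f$ ranges over the absolutely continuous planar curves with $f(0)=0$ and $\int_0^1|f'|^2dt \le 1$. By Theorem~\ref{thm: space}, this supremum is at most $|\mu|b/\sqrt3$. The bound is attained for $f(t)=\sqrt3 \, t(1-t)v$, where $v$ is a unit eigenvector of $\Sigma$ with the eigenvalue $b^2$.
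\end{proof}

\end{document}
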